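\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}

\begin{document}

\title{On counting sublattices and the inner product for quantum affine $\mathfrak{sl}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McGerty showed that Lusztig's inner product on modified quantum affine $\mathfrak{sl}_n$ is a limit of inner products on affine $q$-Schur algebras. We deduce this theorem, with a rate of convergence, from a count of the lines and hyperplanes in two finite vector spaces.
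\end{abstract}

\maketitle

\section{Introduction}

The modified form $\Ud$ of a quantized enveloping algebra carries an inner product, due to Lusztig \cite{L93}, for which its canonical basis is almost orthonormal. The inner product is defined algebraically: it has an adjointness property, and on the negative half it restricts to the standard form on the algebra $\mathbf f$.

In type $A$ the algebra $\Ud$ can also be approached through geometry. This was done with partial flags in \cite{BLM}, and for $\widehat{\mathfrak{sl}}_n$ with periodic chains of lattices in \cite{GV} and \cite{L99}. In the affine case one obtains homomorphisms from $\Ud$ to the affine $q$-Schur algebras $\mathfrak A_D$. McGerty \cite{M12} defined an inner product on each $\mathfrak A_D$ by counting points, and proved that these converge to Lusztig's as $D\to\infty$. He establishes convergence by a stabilization argument, and then identifies the limit in two ways. One is an induction with the multiplication formulas for the standard basis of $\mathfrak A_D$. The other uses perverse sheaves on the cyclic quiver, equivariant cohomology and the connectivity of Stiefel manifolds. These are the only proofs we know of. His construction has since been adapted to coideal algebras \cite{LW}, \cite{FLLLW}. The positivity of the inner product on the canonical basis, which he deduced from it, has been extended to all symmetric types by Fang and He \cite{FH} by an algebraic method.

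Here we obtain the existence and the value of the limit together, from one inequality. Consider the poset of chains of lattices contained in a fixed chain $L$. At a given distance below $L$, an element has many lower covers, their number growing exponentially with $D$, but only boundedly many upper covers. Since the poset is modular, this implies that the operators $F_i$ and their adjoints satisfy Kashiwara's $q$-boson relations \cite{K91} up to a small diagonal error. All the matrices involved are nonnegative, so McGerty's inner product of two monomials is trapped between Lusztig's and a multiple of it close to $1$. Multiplication formulas, stabilization and sheaves are not needed. Apart from the definitions of the objects in the theorem we use only the triangular decomposition of $\Ud$, and no result of \cite{M12} is assumed. The proof occupies Sections \ref{sec:form} and \ref{sec:comparison}. Section \ref{sec:geometric} adds the sheaf-theoretic formulation and the positivity statement.

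Several ingredients are borrowed. The reduction to the negative half by adjointness follows \cite[26.1.2]{L93} and \cite{M12}. The chains contained in $L$ appear in \cite[\S5]{L99} and in McGerty's second proof. That the up and down operators of a modular lattice commute up to a diagonal term is a basic idea of Stanley's theory of differential posets \cite{St}; see \cite{Fo} and \cite{Lam} for generalizations and a $q$-analogue. Our contribution is to apply that idea to this poset and to extract a two-sided estimate from it.

\section{Background}\label{sec:background}

Fix $n\ge 2$ and put $I=\mathbb Z/n\mathbb Z$. Let $\alpha_i\in\mathbb Z^I$ have entry $1$ in place $i$, entry $-1$ in place $i+1$, and zeros elsewhere. The dot product on $\mathbb Z^I$ gives the Cartan datum
\begin{equation}\label{eq:cartan}
i\cdot j=\alpha_i\cdot\alpha_j=(\alpha_i)_j+(\alpha_j)_i .
\end{equation}
The lattices $X=\mathbb Z^I/\mathbb Z(1,\dots,1)$ and $Y=\{\mu\in\mathbb Z^I:\sum\mu_i=0\}$ form the level zero root datum of $\widehat{\mathfrak{sl}}_n$. Let $\mathbf U$ be its quantum group over $\mathbb Q(v)$, with generators $E_i,F_i,K_\mu$, and let $\Ud=\bigoplus_{\lambda\in X}\mathbf U1_\lambda$ be the modified form. We write $\rho$ for the anti-automorphism of $\mathbf U$ with
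\[
\rho(E_i)=vK_{\alpha_i}F_i,\qquad \rho(F_i)=vK_{-\alpha_i}E_i,\qquad \rho(K_\mu)=K_\mu .
\]

For a word $\bj=j_1\cdots j_r$ in $I$ put $F_\bj=F_{j_1}\cdots F_{j_r}$, and define $E_\bj\in\mathbf U$ and $\theta_\bj\in\mathbf f$ likewise. By the triangular decomposition \cite[23.2.1]{L93}, the elements $E_\bi F_\bj1_\lambda$ span $\Ud1_\lambda$. Let $\bj^h$ be the word $\bj$ with its $h$th letter deleted. The standard form on $\mathbf f$ \cite[1.2.3, 1.2.13]{L93} is determined by three rules: $(1,1)=1$, monomials of different lengths are orthogonal, and
\begin{equation}\label{eq:rec}
(\theta_i\theta_\bi,\theta_\bj)=\frac1{1-v^{-2}}\sum_{h:\,j_h=i}v^{\,i\cdot(j_1+\dots+j_{h-1})}\,(\theta_\bi,\theta_{\bj^h}).
\end{equation}
Lusztig's inner product \cite[26.1.2]{L93} is the unique bilinear form $(\,,)$ on $\Ud$ such that
\begin{enumerate}
\item distinct subspaces $1_\mu\Ud1_\lambda$ are orthogonal;
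\item $(ux,y)=(x,\rho(u)y)$ for $u\in\mathbf U$ and $x,y\in\Ud$;
\item $(F_\bi1_\lambda,F_\bj1_\lambda)=(\theta_\bi,\theta_\bj)$ for all $\bi,\bj,\lambda$.
\end{enumerate}

We turn to the geometry, following \cite{L99}. Let $\mathbf k$ be a field with $q$ elements and $V$ a free $\mathbf k[\epsilon,\epsilon^{-1}]$-module of rank $D$. Whenever we work over $\mathbf k$, the symbol $v$ means the positive real number $\sqrt q$. A \emph{lattice} is the $\mathbf k[\epsilon]$-span of a basis of $V$. Let $\mathcal F$ be the set of chains of lattices $M=(M_j)_{j\in\mathbb Z}$ with $M_{j-1}\subseteq M_j$ and $M_{j-n}=\epsilon M_j$. Inclusions, sums and intersections of chains are taken termwise. The \emph{type} $|M|\in\mathbb N^I$ is given by $|M|_j=\dim M_j/M_{j-1}$. Its entries add up to $D$, and it determines the orbit of $M$ under $G=\operatorname{Aut}(V)$.

Write $M\lessdot_iN$ if $M\subset N$ and $\dim N_j/M_j$ is $1$ for $j\equiv i \pmod n$ and $0$ otherwise. In this case $|M|=|N|-\alpha_i$. Since $\epsilon M_{i+1}\subseteq M_{i-1}$, every $\mathbf k$-subspace between $M_{i-1}$ and $M_{i+1}$ is a lattice. Thus replacing $M_i$ by such a subspace, and extending periodically, produces another element of $\mathcal F$.

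The real $G$-invariant functions on $\mathcal F\times\mathcal F$ supported on finitely many orbits form an algebra $\mathfrak A_{D,q}$ under the convolution $(fg)(M,L)=\sum_Nf(M,N)g(N,L)$. The orbits $\mathcal O_A$ are labelled independently of $q$, and their projections to $\mathcal F$ have finite fibres. The structure constants for their characteristic functions $\chi_A$ are polynomials in $q=v^2$. These polynomials define the $\mathbb Q(v)$-algebra $\mathfrak A_D$. It contains the elements given by
\[
E_i(N,M)=v^{1-|N|_i},\quad F_i(M,N)=v^{-|N|_{i+1}}\quad(M\lessdot_iN),\qquad K_\mu(M,M)=v^{\mu\cdot|M|},
\]
all other values being zero. These satisfy the relations of $\mathbf U$ (\cite{L99}; see also \cite[2.4]{SV}). Let $1_\ba$ be the characteristic function of $\{(M,M):|M|=\ba\}$. The homomorphism $\phi_D\colon\Ud\to\mathfrak A_D$ sends $u1_\lambda$ to $u1_\ba$ if $\lambda$ has a representative $\ba\in\mathbb N^I$ with $\sum a_i=D$, and to $0$ otherwise.

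\section{Inner product on $\mathfrak A_D$}\label{sec:form}

Put $\sigma(M)=\sum_{i\in I}|M|_i^2$.

\begin{definition}[McGerty]
For $f,g\in\mathfrak A_{D,q}$ let
\[
(f,g)_D=\sum_{L}\sum_{M\in\mathcal F}v^{\sigma(M)-\sigma(L)}f(M,L)\,g(M,L),
\]
where the outer sum contains one chain $L$ of each type.
\end{definition}

The $\chi_A$ are orthogonal. Up to a power of $v$, the number $(\chi_A,\chi_A)_D$ counts the $M$ with $(M,L)\in\mathcal O_A$, and this count is a structure constant. So there is a $\mathbb Q(v)$-bilinear form on $\mathfrak A_D$ which specializes to the above for every $q$. We pull it back to $\Ud$ by setting
\[
\langle x,y\rangle_D=(\phi_D(x),\phi_D(y))_D .
\]

It is convenient to use orthonormal coordinates. Fix $q$ and a chain $L$ of type $\ba$. Let $\mathcal H$ be the real vector space with orthonormal basis $\{e_M:M\in\mathcal F\}$, and denote its inner product by a dot. The map
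\[
f\longmapsto\sum_Mv^{(\sigma(M)-\sigma(L))/2}f(M,L)\,e_M
\]
embeds $\mathfrak A_{D,q}1_\ba$ isometrically in $\mathcal H$ and takes $1_\ba$ to $e_L$. If $M\lessdot_iN$ then $(\sigma(M)-\sigma(N))/2=|N|_{i+1}-|N|_i+1$. Left multiplication by the generators is therefore given by
\begin{equation}\label{eq:ops}
F_ie_N=\sum_{M:\,M\lessdot_iN}v^{-|M|_i}e_M,\qquad
E_ie_M=\sum_{N:\,M\lessdot_iN}v^{-|N|_{i+1}}e_N,
\end{equation}
and $K_\mu e_M=v^{\mu\cdot|M|}e_M$.

\begin{lemma}\label{lem:adj}
The form $\langle\,,\rangle_D$ has properties $(1)$ and $(2)$.
\end{lemma}

\begin{proof}
Property (1) holds because the functions concerned have disjoint supports. For (2), the operator $K_\mu$ is symmetric. By \eqref{eq:ops}, when $M\lessdot_iN$ the coefficient of $e_N$ in $vK_{-\alpha_i}E_ie_M$ is $v^{1-|N|_i}=v^{-|M|_i}$. Hence the transpose of $F_i$ is $vK_{-\alpha_i}E_i$. It follows that the transpose of $E_i$ is $v^{-1}F_iK_{\alpha_i}=vK_{\alpha_i}F_i$. When $u,x,y$ are monomials, (2) is thus an identity of Laurent polynomials which holds at $v=\sqrt q$ for all $q$, and so holds identically.
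\end{proof}

\section{Comparison of inner products}\label{sec:comparison}

We write $\deg$ for the degree in $v$ of a rational function, with $\deg0=-\infty$. A sequence tends to $0$ in $\mathbb Q((v^{-1}))$ exactly when its degrees tend to $-\infty$. The first assertion below is McGerty's theorem.

\begin{theorem}\label{thm:main}
Let $x,y\in\Ud$. For each $k$, the sequence $\langle x,y\rangle_{k+pn}$ converges in $\mathbb Q((v^{-1}))$ to an element of $\mathbb Q(v)$ as $p\to\infty$, and
\[
\sum_{k=0}^{n-1}\lim_{p\to\infty}\langle x,y\rangle_{k+pn}=(x,y).
\]
More precisely, if $x,y\in\Ud1_\lambda$ and $k\equiv\sum\lambda_i\pmod n$, there is a constant $c$ such that
\begin{equation}\label{eq:rate}
\deg\bigl((x,y)-\langle x,y\rangle_{k+pn}\bigr)\le c-2p\qquad\text{for all large }p.
\end{equation}
\end{theorem}

The proof rests on a commutation relation. Keep $q$ and $L$ fixed, and let $\mathcal S=\{M\in\mathcal F:M\subseteq L\}$. The span $\mathcal H_{\mathcal S}$ of the $e_M$ with $M\in\mathcal S$ is stable under $F_i$. The adjoint of $F_i$ \emph{on this subspace} is
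\[
F_i^*e_M=v^{-|M|_i}\sum_{N\in\mathcal S:\,M\lessdot_iN}e_N .
\]
In particular $F_i^*e_L=0$. For $M\in\mathcal S$ put $s_i(M)=\dim\,(M_{i+1}\cap L_i)/M_i$.

\begin{lemma}\label{lem:comm}
On $\mathcal H_{\mathcal S}$ we have
\[
F_i^*F_j-v^{i\cdot j}F_jF_i^*=\delta_{ij}H_i,\qquad\text{where}\quad
H_ie_M=\frac{1-q^{\,s_i(M)-|M|_i}}{1-q^{-1}}\,e_M .
\]
\end{lemma}

\begin{proof}
Let $M,M'\in\mathcal S$. The coefficient of $e_{M'}$ in $F_i^*F_je_M$ is a sum of terms $v^{-|P|_i-|P|_j}$, one for each $P$ with $P\lessdot_jM$ and $P\lessdot_iM'$. Its coefficient in $F_jF_i^*e_M$ is a sum of terms $v^{-|M|_i-|M'|_j}$, one for each $Q\in\mathcal S$ with $M\lessdot_iQ$ and $M'\lessdot_jQ$.

Suppose $M\ne M'$. The only candidates are $P=M\cap M'$ and $Q=M+M'$, and both lie in $\mathcal S$. Since $M/P\cong Q/M'$ and $M'/P\cong Q/M$ termwise, one qualifies if and only if the other does. When they do, $|M|=|P|+\alpha_j$ and $|M'|=|P|+\alpha_i$. So $|M|_i+|M'|_j=|P|_i+|P|_j+i\cdot j$ by \eqref{eq:cartan}, and the two terms cancel.

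Suppose $M=M'$. Both sums are empty unless $i=j$. In that case the $P$ correspond to the hyperplanes in $M_i/M_{i-1}$, and the $Q$ to the lines in $(M_{i+1}\cap L_i)/M_i$. Each $P$ contributes $q^{1-|M|_i}$ to $F_i^*F_i$, and each $Q$ contributes the same amount to $v^2F_iF_i^*$. The coefficient is therefore
\[
q^{1-|M|_i}\left(\frac{q^{|M|_i}-1}{q-1}-\frac{q^{s_i(M)}-1}{q-1}\right)=\frac{1-q^{\,s_i(M)-|M|_i}}{1-q^{-1}}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:bound}
Let $\ba=|L|$, suppose that $\min a_i>2\ell$, and put $\eta=q^{2\ell-\min a_i}$. If $\bi$ and $\bj$ are words of length at most $\ell$, and $\bi$ has length $r$, then at $v=\sqrt q$
\[
(1-\eta)^r\,(\theta_\bi,\theta_\bj)\ \le\ F_\bi e_L\cdot F_\bj e_L\ \le\ (\theta_\bi,\theta_\bj).
\]
\end{prop}

\begin{proof}
For $M\in\mathcal S$ put $\nu_j=\dim L_j/M_j$, and call $\sum_{j\in I}\nu_j$ the \emph{depth} of $M$. If the depth is at most $\ell$, then
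\[
s_i(M)\le\nu_i\le\ell,\qquad |M|_i=a_i+\nu_{i-1}-\nu_i\ge a_i-\ell .
\]
The eigenvalue of $H_i$ on $e_M$ then lies between $(1-\eta)/(1-q^{-1})$ and $1/(1-q^{-1})$.

Each $F_j$ raises the depth by one. So if $\bi$ and $\bj$ have different lengths, all three expressions in the proposition vanish. Otherwise we use induction on the common length $r$, the case $r=0$ being trivial. Write $\bi=i\,\bi'$. Moving $F_i^*$ to the right by Lemma \ref{lem:comm}, and using $F_i^*e_L=0$, gives
\[
F_i^*F_\bj e_L=\sum_{h:\,j_h=i}v^{\,i\cdot(j_1+\dots+j_{h-1})}\,F_{j_1}\cdots F_{j_{h-1}}H_iF_{j_{h+1}}\cdots F_{j_r}e_L .
\]
Here $H_i$ is applied only in depth less than $\ell$, and all matrix entries of the $F_j$ are nonnegative. Hence $F_\bi e_L\cdot F_\bj e_L=F_{\bi'}e_L\cdot F_i^*F_\bj e_L$ lies between $(1-\eta)\Sigma$ and $\Sigma$, where
\[
\Sigma=\frac1{1-v^{-2}}\sum_{h:\,j_h=i}v^{\,i\cdot(j_1+\dots+j_{h-1})}\;F_{\bi'}e_L\cdot F_{\bj^h}e_L .
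\]
By induction and \eqref{eq:rec}, $\Sigma$ lies between $(1-\eta)^{r-1}(\theta_\bi,\theta_\bj)$ and $(\theta_\bi,\theta_\bj)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By property (1) of both forms we may take $x,y\in\Ud1_\lambda$. If $k\not\equiv\sum\lambda_i\pmod n$ then $\phi_{k+pn}(x)=0$, so only \eqref{eq:rate} needs proof. Let $D=k+pn$ with $k\equiv\sum\lambda_i$, and let $\ba$ be the representative of $\lambda$ with sum $D$. Then $\min a_i-p$ does not depend on $p$. Put $\Delta_D(x,y)=(x,y)-\langle x,y\rangle_D$.

First let $x=F_\bi1_\lambda$ and $y=F_\bj1_\lambda$, with words of length at most $\ell$, and take $p$ so large that $\min a_i>2\ell$. By property (3), Proposition \ref{prop:bound} and the inequality $1-(1-\eta)^r\le\ell\eta$,
\[
0\le\Delta_D(x,y)\le\ell\,v^{4\ell-2\min a_i}\,(\theta_\bi,\theta_\bj)
\]
at $v=\sqrt q$, for every prime power $q$. For fixed $D$ these expressions are rational functions of $v$. Letting $q\to\infty$, we find
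\[
\deg\Delta_D(x,y)\le\deg(\theta_\bi,\theta_\bj)+4\ell-2\min a_i ,
\]
which is \eqref{eq:rate} in this case.

Now let $x=u1_\lambda$ and $y\in\Ud1_\lambda$ be arbitrary. The element $\rho(F_\bi)F_\bj1_\lambda$ is a power of $v$ times $E_{\tilde\bi}F_\bj1_\lambda$, where $\tilde\bi$ is $\bi$ reversed. These elements therefore span $\Ud1_\lambda$, and we can write $\rho(u)y$ as a finite sum $\sum c_{\bi\bj}\,\rho(F_\bi)F_\bj1_\lambda$ with $c_{\bi\bj}\in\mathbb Q(v)$. By Lemma \ref{lem:adj} the form $\Delta_D$ has property (2), whence
\[
\Delta_D(x,y)=\Delta_D(1_\lambda,\rho(u)y)=\sum c_{\bi\bj}\,\Delta_D(F_\bi1_\lambda,F_\bj1_\lambda).
\]
The $c_{\bi\bj}$ do not depend on $D$, so \eqref{eq:rate} follows from the first case.
\end{proof}

\begin{remark}
The same argument proves the theorem for $\Ud(\mathfrak{sl}_n)$. One takes $\mathcal F$ to be the set of flags $0=M_0\subseteq\dots\subseteq M_n=\mathbf k^D$ and uses the operators with $1\le i<n$.
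\end{remark}

\section{Geometric interpretation and positivity}\label{sec:geometric}

McGerty also expresses $(\,,)_D$ through intersection cohomology. For completeness we derive that description by a standard parity argument, so that Theorem \ref{thm:main} is available in both of its formulations.

We recall some notation from \cite{L99}. The orbit labels $A$ are $n$-periodic $\mathbb Z\times\mathbb Z$ matrices. The row and column sums of $A$ are the types of the two chains in a pair belonging to $\mathcal O_A$. The fibre $X_A^L=\{M:(L,M)\in\mathcal O_A\}$, when nonempty, is a variety of dimension
\[
d_A=\sum_{1\le i\le n,\ i\ge k,\ j<l}a_{ij}a_{kl}.
\]
Over $\mathbb C$, let $\mathcal I_A^L$ be the intersection cohomology complex of its closure, normalized to be perverse. Define $\Pi_{C,A}\in\mathbb N[v^{-1}]$ by requiring the stalks of $\mathcal I^L_A$ along $X_C^L$ to have Poincar\'e polynomial $v^{-d_C}\Pi_{C,A}$. The canonical basis of $\mathfrak A_D$ consists of the elements $\{A\}=\sum_C\Pi_{C,A}[C]$, where $[C]=v^{-d_C}\chi_C$. We use three known facts.
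\begin{itemize}
\item Each $X_C^L$ is a finite union of Schubert cells. These are affine spaces whose dimensions do not depend on the field.
\item The cohomology sheaves of $\mathcal I_A^L$ vanish in degrees not congruent to $d_A$ modulo $2$ \cite[\S\S4--5]{KL}.
\item $\Pi_{C^t,A^t}=\Pi_{C,A}$ \cite[4.12]{L99}.
\end{itemize}

\begin{prop}\label{prop:sheaf}
Let $A$ and $B$ have the same row sums and the same column sums, and let $|L|$ be the vector of column sums. Then
\[
(\{A\},\{B\})_D=\sum_j\dim H^j_c\bigl(\mathcal I^L_{A^t}\otimes\mathcal I^L_{B^t}\bigr)\,v^j\ \in\ \mathbb N[v^{-1}].
\]
\end{prop}

\begin{proof}
In $d_C-d_{C^t}$, the products of entries lying in different rows and different columns cancel. What remains is $\frac12(\sigma(M)-\sigma(L))$ for $(M,L)\in\mathcal O_C$. Hence $([C],[C])_D=v^{-2d_{C^t}}\#X^L_{C^t}(\mathbf k)$, and
\[
(\{A\},\{B\})_D=\sum_C\ \sum_{Z\subseteq X^L_{C^t}}v^{2\dim Z-2d_{C^t}}\,\Pi_{C,A}\Pi_{C,B},
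\]
where $Z$ runs over the Schubert cells. Every term lies in $\mathbb N[v^{-1}]$. The cohomology sheaves of $\mathcal I^L_{A^t}\otimes\mathcal I^L_{B^t}$ are constant on $Z$, so the term indexed by $Z$ is the Poincar\'e polynomial of $H^*_c(Z,\mathcal I^L_{A^t}\otimes\mathcal I^L_{B^t})$. All these groups lie in degrees congruent to $d_{A^t}+d_{B^t}$ modulo $2$. The connecting maps for the filtration by cells therefore vanish, and the Poincar\'e polynomials add.
\end{proof}

We recover McGerty's positivity theorem for the canonical basis $\dot{\mathbf B}$ of $\Ud$.

\begin{cor}
If $b,b'\in\dot{\mathbf B}$ then $(b,b')\in\mathbb N[[v^{-1}]]\cap\mathbb Q(v)$.
\end{cor}

\begin{proof}
Schiffmann and Vasserot \cite[Theorem 4.1]{SV} proved that $\phi_D$ sends each element of $\dot{\mathbf B}$ to $0$ or to some $\{A\}$. Two elements $\{A\}$ and $\{B\}$ with different row or column sums are orthogonal. So $\langle b,b'\rangle_D\in\mathbb N[v^{-1}]$ for all $D$ by Proposition \ref{prop:sheaf}, and we pass to the limit by Theorem \ref{thm:main}.
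\end{proof}

\end{document}
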